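# Tunneling in three and four dimensional lattice QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** In two dimensional large $N$ QCD the winding Wilson loops obey a Schrödinger equation in the area, with a turning point where the gap in the spectral density closes. We prove that this tunneling also occurs in $U(N)$ lattice gauge theory in three and more dimensions. At weak coupling the winding loops on long rectangles converge to the two dimensional ones, uniformly in the volume, with the area replaced by a Coulomb self-energy. The two regimes are also distinct at a fixed coupling. At weak coupling small loops have a spectral gap. At any coupling large loops decay exponentially in the winding number times the perimeter, and their density is analytic and positive. The results concern unsmeared loops.

## 1. Introduction

Olesen [1] observed that the winding Wilson loops of two dimensional $N=\infty$ QCD behave like wave functions near a turning point. They oscillate below the Durhuus–Olesen critical area [2] and decay above it. He asked whether the same happens on a four dimensional lattice.

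The two dimensional case is well understood. The change of behavior at large winding was already noticed by Gross and Matytsin [3], and it has since been analyzed for windings of order $N$ [4]. In three and four dimensions there is strong numerical evidence for the closing of the gap in smeared loops [5, 6]. For unsmeared loops, Bursa [7] argued from low orders of perturbation theory that the two dimensional density should be reproduced exactly at weak coupling.

The rigorous constructions of the large $N$ lattice theory in these dimensions require strong coupling [8], and the explicit lattice densities of [9] are two dimensional. At weak coupling the leading term of the free energy is known for fixed $N$ [10]. There are also upper bounds on the loop with one winding, namely the perimeter bound [11] and the logarithmic bound in three dimensions (see [12]). In the normalization used below, the rate in [12] is of order $1/N^2$. We know of no earlier proof, above two dimensions, that the gap opens and closes or that the tunneling equation applies.

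In this paper we prove three statements. Here $\beta$ is the inverse 't Hooft coupling, and lengths are in lattice units.

1. At $N=\infty$ the spectral density of an $R\times T$ rectangle has a gap if $R^2T<\beta/3$.
2. For every $\beta$, a simple loop whose perimeter exceeds a constant times $1+\beta$ has no gap. Its windings decay exponentially.
3. For fixed $R$ and $\beta,N\to\infty$, the winding loops converge to the two dimensional ones with area $A=\mathcal R\,T/\beta$. Here $\mathcal R$ is the electrical resistance of the spatial lattice between the two sources.

The last statement answers Olesen's question and proves Bursa's prediction for long rectangles.

The tools have earlier sources. The first proof uses Gaussian domination [13], applied to gauge theories in [14], and a rank one test for the largest eigenvalue in the spirit of [15]. The second combines the conditioning of [11] with a contraction argument for loop equations, as in [8]. It also uses the fact that the gradient of a smooth action is sub-Gaussian [16]. The third adapts the corrector method for reversible Markov chains [17]. The new work lies in making these arguments control all windings uniformly in $N$.

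Section 2 recalls the two dimensional formulas and sets up the lattice theory. Sections 3, 4 and 5 prove the three statements in turn. Section 6 assembles the tunneling picture, and Section 7 says what remains open.

## 2. The spectral density and the transfer matrix

In two dimensions the $N=\infty$ loop with $n$ windings and dimensionless area $A$ is [18]

$$w_n(A)=\frac1n L^1_{n-1}(nA)\,e^{-nA/2}.\tag{1}$$

These functions solve

$$\frac{dw_n}{dA}=-\frac n2\sum_{k=0}^{n-1}w_kw_{n-k},\qquad w_0=1,\quad w_n(0)=1 .\tag{2}$$

The tunneling equation of [1] is

$$\frac{d^2\psi_n}{dA^2}+\frac{n^2}{4}\Big(\frac4A-1\Big)\psi_n=0,\qquad \psi_n=A\,w_n .\tag{3}$$

We work with $U(N)$ link variables on a periodic $d$ dimensional lattice, with weight

$$\exp\Big(N\beta\sum_p{\rm Re\,Tr}\,U_p\Big).$$

The spatial sides have even length $L\ge4$, and the even time extent is sent to infinity. For a loop $\mathcal C$ we put

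$$W^{(n)}(\mathcal C)=\langle{\rm tr}\,U_{\mathcal C}^{\,n}\rangle,\qquad {\rm tr}=N^{-1}{\rm Tr}.$$

This is real, by invariance under complex conjugation. An $R\times T$ rectangle has its sides of length $T$ along the time axis.

By an $N=\infty$ density $\rho$ we mean any weak limit point of the averaged eigenvalue distribution of $U_{\mathcal C}$ as $N\to\infty$. The size $L$ may vary with $N$. We assume neither uniqueness of the limit nor factorization.

We write $\|M\|$ for the operator norm, $|M|^2={\rm Tr}\,M^*M$, and $\|M\|_2^2=\langle{\rm tr}\,M^*M\rangle$. An orthonormal basis $\tau_a$ of the Hermitian matrices satisfies

$$\sum_a\tau_aM\tau_a=({\rm Tr}\,M)\,1,\qquad \sum_a{\rm Tr}(\tau_aM)\,{\rm Tr}(\tau_aM')={\rm Tr}\,MM' .\tag{4}$$

Constants denoted by $C$ never depend on $N$, $L$ or $\beta$.

Let $X=(U_e)$ be the spatial links at one time, viewed as a point in a real Euclidean space of matrices. In temporal gauge the transfer matrix [19] has kernel $\mathcal T(X,X')=\mu(X)k(X,X')\mu(X')$. The factor $\mu>0$ is gauge invariant and contains the spatial plaquettes, and

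$$k(X,X')=e^{-N\beta|X'-X|^2/2}=\int d\nu(p)\,e^{ip\cdot(X'-X)}\tag{5}$$

with $\nu$ a Gaussian measure. Thus $\mathcal T$ is a positive operator with a strictly positive kernel. We normalize its largest eigenvalue to one. The corresponding unit eigenfunction $\Omega>0$ is unique, and hence gauge invariant. Gauge invariant expectations are then those of the stationary reversible Markov chain with density

$$\Omega(X_0)\,\mathcal T(X_0,X_1)\cdots\mathcal T(X_{T-1},X_T)\,\Omega(X_T).$$

Call a matrix function $r(X,X')$ *odd* if it changes sign when $X$ and $X'$ are exchanged, and put $r_t=r(X_t,X_{t+1})$. Let $h(X)$ be the mean of $r_0$ given $X_0=X$. By reversibility, for $t\geq1$,

$$\langle{\rm tr}\,r_0^*r_t\rangle=-N^{-1}\sum_{i,j}\big(\Omega h_{ij},\mathcal T^{\,t-1}\Omega h_{ij}\big)\le0 .$$

Therefore every odd function satisfies

$$\Big\|\sum_{t=s}^{s+j-1}r_t\Big\|_2\le\sqrt j\;\|r_0\|_2 .\tag{6}$$

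## 3. The gap for small loops

**Theorem 1.** *For all $d\ge2$, $N$ and $\beta>0$, an $R\times T$ rectangle satisfies*

$$\Big\langle\exp\frac{N\beta\,\|U_{\mathcal C}-1\|^2}{8R^2T}\Big\rangle\le4^N .\tag{7}$$

*The same holds for every plaquette, with $R=T=1$. With probability at least $1-e^{-N/9}$, all eigenvalues $e^{i\theta}$ of $U_{\mathcal C}$ obey $\sin^2(\theta/2)<3R^2T/\beta$. In particular, every $N=\infty$ density has a gap if $R^2T<\beta/3$.*

To prove this, replace $X'-X$ by $X'-X-b$ in (5), with $b$ a constant vector. This multiplies the Fourier integrand by a phase. By the Schwarz inequality the modified transfer matrix $\mathcal T_b$ has norm at most one.

Let $b$ equal $B/N\beta$ on one link $e$ and vanish elsewhere, and put $M=U_e(T)-U_e(0)$. The inequality $(\Omega,\mathcal T_b^{\,T}\Omega)\le1$ then reads

$$\big\langle e^{{\rm Re\,Tr}\,B^*M}\big\rangle\le e^{T|B|^2/2N\beta}.\tag{8}$$

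Take $B=(N\beta/T)^{1/2}uv^*$ with $v$ a unit vector, and integrate over $u\in\mathbb C^N$ with density $\pi^{-N}e^{-|u|^2}$. This gives

$$\big\langle e^{N\beta|Mv|^2/4T}\big\rangle\le2^N .$$

Next average $v$ over the unit sphere. With probability at least $2^{1-N}$, its squared overlap with a top singular vector of $M$ is at least $1/2$. Hence

$$\big\langle e^{N\beta\|M\|^2/8T}\big\rangle\le4^N .$$

The norm $\|U_{\mathcal C}-1\|$ is at most the sum of $\|M\|$ over the $R$ links of a spatial side. Jensen's inequality now gives (7). The eigenvalue bound follows from Markov's inequality, since $4e^{-3/2}<e^{-1/9}$.

It remains to treat a spatial plaquette, which we do at finite time extent. Cut the lattice by two parallel planes half a period apart, lying between lattice layers, with one of them bisecting the plaquette. Gauge the crossing links to one and integrate over the interior of each half. The partition function becomes $(\phi,k\phi)$, where $\phi$ depends on the links in the two boundary layers of a half. The same Schwarz inequality gives (8) with $T=1$, and the rest is unchanged. ∎

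Taking the $N$-th root of (7) and using Jensen's inequality, we also get $\langle e^{\beta\|U_p-1\|^2/8}\rangle\le4$. Thus for every plaquette and every $q>0$,

$$\langle\|U_p-1\|^q\rangle\le C_q\,\beta^{-q/2}.\tag{9}$$

## 4. The windings of large loops

**Theorem 2.** *There is a numerical constant $C_0$ with the following property. Let $d\geq2$ and $\beta>0$, and put $\kappa=2(d-1)\beta$ and $m_0=\lceil C_0\kappa\rceil$. Suppose that $\mathcal C$ contains $m\ge m_0$ links, each traversed once, no two of which lie in a common plaquette. Then, with $\sigma=\lfloor m/m_0\rfloor$,*

$$|W^{(n)}(\mathcal C)|\le\frac{e^{-n\sigma}}{64\,n^2}\qquad{\it for}\quad n\ge 1,\quad 32n^3\le N^2 .\tag{10}$$

*Every $N=\infty$ density is analytic in $|{\rm Im}\,\theta|<\sigma$, and $|2\pi\rho-1|<0.02$ for real $\theta$.*

For a rectangle one can take $m=T$. For any loop without repeated links one can take $m$ at least the perimeter divided by $6d-5$. The statement about $\rho$ follows from (10) by summing the Fourier series.

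To prove (10), we work at finite time extent without gauge fixing. Select $\sigma m_0$ of the $m$ links and condition on all other links of the lattice. Absorb into each selected link the fixed links that follow it along $\mathcal C$. Up to conjugation, $U_{\mathcal C}$ is then a product of independent unitary matrices $Y_j$, with densities proportional to $\exp(N\,{\rm Re\,Tr}\,Y_jJ_j)$ and $\|J_j\|\le\kappa$. We bound the conditional expectation uniformly in the $J_j$.

Divide the product into $\sigma$ segments of $m_0$ factors. Within one segment write

$$V=Y_1\cdots Y_{m_0}=P_jQ_j,\qquad P_j=Y_1\cdots Y_{j-1},$$

$$\zeta_j=\tfrac12P_jY_jJ_jP_j^{-1},\qquad \xi_j=\zeta_j-\zeta_j^*.$$

With $t_j=j/m_0$, integers $p,q\ge0$ and $0^0=1$, define

$$\Phi_{pq}=\frac1{m_0}\sum_j\Big[t_j^{\,p}(1-t_{j-1})^q\,\zeta_j-t_{j-1}^{\,p}(1-t_j)^q\,\zeta_j^*\Big].\tag{11}$$

We call $V$ a *bare* block and $\Phi_{pq}V$ a *marked* block. The proof rests on two facts. Marked blocks are small, and the loop equation closes on the two kinds of blocks.

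**Marked blocks are small.** Fix a unit vector $v$ and condition on $Y_1,\dots,Y_{j-1}$. Put $v'=P_j^{-1}v$ and $z_j=(v',Y_jJ_jv')$, so that $(v,\xi_jv)=i\,{\rm Im}\,z_j$. Haar measure is invariant under multiplication of $Y_j$ by $1+(e^{i\varphi}-1)v'v'^*$. Hence

$$\big\langle e^{N\,{\rm Re}[(e^{i\varphi}-1)z_j]}\big\rangle=1 .$$

Since $|z_j|\le\kappa$ and $|e^{i\varphi}-1-i\varphi|\le\varphi^2/2$, it follows that $\langle e^{-N\varphi\,{\rm Im}\,z_j}\rangle\le e^{N\kappa\varphi^2/2}$ for all real $\varphi$.

Let $\Xi=\max_l\|\sum_{j\le l}\xi_j\|$. We apply the maximal inequality for the resulting exponential supermartingale to each $v$ in a $1/4$-net of the unit sphere. The net has at most $81^N$ points, and it determines the norm of an anti-Hermitian matrix within a factor two. Thus

$${\rm Prob}(\Xi\ge2s)\le2\cdot81^Ne^{-Ns^2/2\kappa m_0},$$

and so $\langle\Xi^n\rangle^{1/n}\le C\sqrt{\kappa m_0}$ for $n\le N$.

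The two coefficients in (11) differ by nonnegative amounts whose sum over $j$ is at most 2. The second coefficient is a product of two monotone sequences in $[0,1]$. Summation by parts and $\|\zeta_j\|\le\kappa/2$ therefore give, for all $p,q$,

$$\|\Phi_{pq}\|\le\varepsilon:=\frac{3\,\Xi+\kappa}{m_0}.$$

We choose $C_0$ so large that

$$\langle\varepsilon^n\rangle\le(128e)^{-n}\qquad(n\le N).\tag{12}$$

**The loop equation closes.** Let $\partial_{ja}$ be $-i$ times the derivative along $Y_j\to e^{i\epsilon\tau_a}Y_j$, so that $\partial_{ja}Y_j=\tau_aY_j$. For a block $B$ of the same segment, write $\partial_{ja}B=\sum B'\tau_aB''$ and define

$$D(B)=\frac1{m_0}\sum_j\sum P_jB''\otimes B'Q_j .$$

The product $\zeta_iV=\frac12P_iY_iJ_iY_iQ_{i+1}$ contains $Y_i$ twice, whereas $\zeta_i^*V=\frac12P_iJ_i^*Q_{i+1}$ does not contain it. In either case, a derivative acting to the left of $J_i$ or $J_i^*$ contributes $B\otimes V$, and one acting to the right contributes $V\otimes B$. Counting these terms gives

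$$D(V)=V\otimes V,\qquad D(\Phi_{pq}V)=\Phi_{p+1,q}V\otimes V+V\otimes\Phi_{p,q+1}V .\tag{13}$$

Thus $D$ produces at most two terms, and it preserves the number of bare blocks in the pair formed by $V$ and $B$.

Consider all products $F$ of normalized traces in which trace number $\alpha$ runs $n_\alpha\ge1$ times through the $\sigma$ segments in order, with $\sum n_\alpha=n$. Each block may be bare or marked. Suppose that the first trace contains a bare block, and write $F={\rm tr}(VM)F'$.

Integrate $\partial_{ja}[{\rm Tr}(P_j\tau_aQ_jM)F']$ by parts, sum over $a$ using (4), average over $j$, and divide by $N^2$. The result is

$$\langle F\rangle=-\langle{\rm tr}(\Phi_{00}VM)F'\rangle-\sum\langle F_{\rm split}\rangle-\frac1{N^2}\sum\langle F_{\rm join}\rangle .\tag{14}$$

The left side comes from differentiating $Q_j$, and the first term on the right comes from the weight. The remaining terms come from the other blocks of the same segment, which are reconnected according to (13):

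- A block in the first trace splits it into two traces with $l$ and $n_1-l$ turns. There are at most two terms for each $l=1,\dots,n_1-1$.
- A block in another trace joins that trace to the first. There are at most $2n$ such terms.

If $F$ has $b$ bare blocks, give it the weight

$$\omega(F)=2^b\prod_\alpha(64\,n_\alpha^2)^{-1}.$$

Let $\mathcal N=\sup|\langle F\rangle|/\omega(F)$. This is finite, because the blocks are uniformly bounded. For $b\ge1$, eq. (14) gives

$$\frac{|\langle F\rangle|}{\omega(F)}\le\mathcal N\left[\frac12+\frac2{64}\sum_{l=1}^{n_1-1}\frac{n_1^2}{l^2(n_1-l)^2}+\frac{2n\cdot64\,(n/4)^2}{N^2}\right]\le0.96\,\mathcal N .$$

Here we used that the sum over $l$ is at most $2\pi^2/3$, and that $32n^3\le N^2$.

The supremum can therefore be restricted to $b=0$. In that case all blocks are marked. The segments are independent, so (12) gives $|\langle F\rangle|\le(128e)^{-n\sigma}$. Also $1/\omega(F)\le64^n$. Hence $\mathcal N\le64^n(128e)^{-n\sigma}$.

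The single trace with all blocks bare has weight $2^{n\sigma}/64n^2$, and (10) follows. ∎

## 5. Connection between long rectangles and the two dimensional loops

Let $d\ge3$, and let $x=0$ and $y=(R,0,\dots,0)$ be the positions of the sources in $\mathbb Z^{d-1}$. Let $g$ be the potential, vanishing at infinity, of a unit current from $x$ to $y$ through unit resistors on the links. The current on $e=(z,z')$ is $I_e=g(z)-g(z')$, and the resistance is

$$\mathcal R=g(x)-g(y)=\sum_eI_e^2 .$$

Sums over $e$ count each link once unless stated otherwise.

**Theorem 3.** *Fix $d\ge3$, $R$, $n$ and $A_0$. There are $c=c(d)>0$ and $C$ such that, whenever $L\ge\beta$, $L>R$ and $A:=\mathcal R\,T/\beta\le A_0$,*

$$\big|W^{(n)}(R\times T)-w_n(A)\big|\le C\big(\beta^{-c}+N^{-2}\big).\tag{15}$$

We may assume that $\beta$ is large. The idea is to replace the straight spatial Wilson line by an average over paths that follow the current $I$. The increment of this average in time is nearly proportional to the Gauss law operator, which can be integrated by parts exactly. The remainder is odd, so it does not accumulate.

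**The averaged line.** Let $\Lambda=[-\ell,\ell]^{d-1}$, where $\ell$ will be a small power of $\beta$. The standard asymptotics of the lattice Green function [20] give

$$|g(z)|\le C|z|^{2-d},\qquad |I_e|\le C|z|^{1-d}.$$

Multiply $g$ by a cutoff with slope at most $C/\ell$, equal to one on $\Lambda/2$ and zero on and outside the boundary of $\Lambda$. Call the result $G$, and put $\nabla G_e=G(z)-G(z')$. Then $G(x)-G(y)=\mathcal R$ and $\sum_e(\nabla G_e-I_e)^2\le C/\ell$.

The current $I$ has no directed cycles. Inside $\Lambda$ it is therefore a positive combination of directed self-avoiding paths from sources to sinks, including those on the boundary. The total current crossing the boundary is at most $C/\ell$, so the paths from $x$ to $y$ carry weight at least $1-C/\ell$.

Keep these paths and give the missing weight to the straight path. We obtain weights $\lambda_\Gamma\ge0$ with sum one, and a unit flow $K=\sum\lambda_\Gamma\Gamma$ with $\sum K_e^2\le\mathcal R+C/\ell$. Since $\sum K_eI_e=\mathcal R$, we have $\sum(K_e-I_e)^2\le C/\ell$. Hence

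$$\sum_e(K_e-\nabla G_e)^2\le C/\ell .\tag{16}$$

Let $P(X)$ be the straight Wilson line from $x$ to $y$, and define

$$f(X)=\sum_\Gamma\lambda_\Gamma U_\Gamma(X).$$

Then $\|f\|\le1$, and $f$ transforms like $P$ under gauge transformations.

Choose a spanning tree of the spatial lattice that contains the straight path and is connected within $\Lambda$. Let $S_z(X)$ be the Wilson line from $x$ to $z$ along the tree.

Consider one time step $X\to X'$, with primes denoting quantities at the later time. Let $\delta$ be the largest $\|U_p-1\|$ among the spatial and temporal plaquettes over $\Lambda$ in this step. We write $O(\delta^j)$ for a term of operator norm at most $C\ell^a\delta^j$. The exponent $a$ depends only on $d$ and may increase from line to line. By (9), such a term has root mean square at most $C\ell^a\beta^{-j/2}$.

A closed path of length $l$ in $\Lambda$ can be contracted by at most $Cl\ell$ plaquette moves. So any two of our Wilson lines with the same endpoints differ by $O(\delta)$. In particular $f=P+O(\delta)$.

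For $e=(z,z')$ in $\Lambda$ put

$$E_e=S_z(U'_e-U_e)S_{z'}^{-1}.$$

Reversing $e$ turns $E_e$ into $E_e^*$. Unitarity gives $E_e^*=-E_e+O(\delta^2)$. Expanding the product along each path, we find

$$\Delta:=f'-f=\sum_eK_eE_e\,P+O(\delta^2).\tag{17}$$

Now define the Gauss law operator

$$\mathcal G_S=\frac12\sum_zG(z)\,S_z\sum_{e\ {\rm leaving}\ z}\big(U'_eU_e^*-U_eU_e'^*\big)S_z^{-1},$$

where the inner sum runs over all $2(d-1)$ oriented links leaving $z$. Let $\mathcal G$ be the average of $\mathcal G_S$ over the two choices $S=S(X)$ and $S=S(X')$. It is exactly odd, and

$$\mathcal G=\sum_e\nabla G_e\,E_e+O(\delta^2).$$

With $\bar f=(f+f')/2$ we therefore have

$$\Delta=\mathcal G\bar f+r,\qquad r=\sum_e(K_e-\nabla G_e)E_e\,P+O(\delta^2),\tag{18}$$

and $r$ is exactly odd as well.

**The remainder is small.** For any vector field $b(X)$, the kernel $(b(X)\cdot\nabla_X)(b(X')\cdot\nabla_{X'})k$ is positive semidefinite by (5). Here the derivatives act on $k$ only. Evaluating this kernel between the functions $\mu\Omega$ gives

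$$\big\langle\,[b(X)\cdot(X'-X)]\,[b(X')\cdot(X'-X)]\,\big\rangle\le\frac{\langle b(X)\cdot b(X')\rangle}{N\beta}.$$

Let $c_e$ be bounded real coefficients supported in $\Lambda$, and put $H=\sum c_eE_e$. Each of the $2N^2$ real components of $H$ has the form $b(X)\cdot(X'-X)$ with $|b|^2=\sum c_e^2$. Let $H'$ be the same expression with $S(X')$ in place of $S(X)$. Summing over components,

$$\langle{\rm Re\,tr}\,H^*H'\rangle\le\frac2\beta\sum_ec_e^2 .$$

Since $H'-H=O(\delta^2)$, the polarization identity gives

$$\|H\|_2\le\Big(\frac2\beta\sum_ec_e^2\Big)^{1/2}+\frac{C\ell^a}{\beta}.$$

We apply this to (17) and (18). Using (16), and taking $\ell^a\le\sqrt\beta$, we obtain

$$\|\Delta\|_2\le\frac C{\sqrt\beta},\qquad \|r\|_2\le\frac\eta{\sqrt\beta},\qquad \eta=C\big(\ell^{-1/2}+\ell^a\beta^{-1/2}\big).\tag{19}$$

**Integration by parts.** Keep $X$ and all earlier configurations fixed. Apply to $X'$ the gauge transformation $S_z^{-1}h_zS_z$, where $h_z=e^{i\epsilon G(z)\tau_a}$.

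For $S=S(X)$ this clearly preserves Haar measure. It does so for $S=S(X')$ too. To see this, use as independent Haar coordinates the $S_z$ with $z\ne x$, and the loops $S_zU'_eS_{z'}^{-1}$ for links outside the tree. The former are multiplied by $h_xh_z^{-1}$, and the latter are conjugated by $h_x$.

The factors $\mu(X')$ and $\Omega(X')$ are gauge invariant, so only $k$ varies. Writing $\partial_a=-i\,d/d\epsilon$ at $\epsilon=0$, we have

$$\partial_a\ln k=N\beta\,{\rm Tr}\,\tau_a\mathcal G_S .$$

Hence, for any smooth matrix function $M$ of the configurations up to $X'$,

$$\langle{\rm tr}\,\mathcal G_SM\rangle=-\frac1{N^2\beta}\sum_a\langle\partial_a{\rm Tr}\,\tau_aM\rangle .\tag{20}$$

By gauge covariance, and since $S_x=1$,

$$\partial_a\bar f=\tfrac12\big[G(x)\,\tau_af'-G(y)\,f'S_y^{-1}\tau_aS_y\big].\tag{21}$$

Here $S_y$ is $P$ or $P'$. Up to changes $O(\delta)$ in the matrices on either side of $\tau_a$, the right side equals $\frac12\mathcal R\,\tau_aP$.

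Let $P_0=P(X_0)$. For a partition $(n_\alpha)$ of $n$, define

$$F(f)=\prod_\alpha{\rm tr}\,(fP_0^{-1})^{n_\alpha}.$$

The midpoint rule for the step from $t$ to $t+1$ gives

$$F(f_{t+1})-F(f_t)={\rm tr}\,\Delta_tB_t+O(\delta^3),\tag{22}$$

where, with $Z=\bar f_tP_0^{-1}$,

$$B_t=\sum_\alpha n_\alpha P_0^{-1}Z^{n_\alpha-1}\prod_{\alpha'\ne\alpha}{\rm tr}\,Z^{n_{\alpha'}} .$$

Insert (18) in (22), and use (20) with $M=\bar f_tB_t$. By (4) and (21), the sum over $a$ yields a bounded number of products of normalized traces, with bounded coefficients. Replacing $f'$, $P$ and $P'$ by $f$ in these products therefore costs $O(\delta)$, uniformly in $N$. We find

$$\langle F(f_{t+1})-F(f_t)\rangle=\frac{\mathcal R}\beta\langle(\mathcal LF)(f_t)\rangle+\langle{\rm tr}\,r_tB_t\rangle+O(\ell^a\beta^{-3/2}),\tag{23}$$

where

$$\mathcal LF=-\frac12\sum_\alpha n_\alpha\sum_{l=0}^{n_\alpha-1}F_{n_\alpha\to(l,\,n_\alpha-l)}-\frac1{2N^2}\sum_{\alpha\ne\alpha'}n_\alpha n_{\alpha'}F_{(n_\alpha,n_{\alpha'})\to n_\alpha+n_{\alpha'}} .$$

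The subscripts indicate the splitting of one trace or the joining of two, and a trace with zero turns equals one. Thus $\mathcal L$ is a matrix on the partitions of $n$, bounded uniformly in $N$.

**The remainder does not accumulate.** There are up to $C\beta$ time steps, so the terms $\langle{\rm tr}\,r_tB_t\rangle$ cannot be estimated one at a time.

The matrix $B_t$ is built from a bounded number of factors of norm at most one. Since $\Delta$ is odd, (6) and (19) give

$$\|B_t\|_2\le C,\qquad \|B_t-B_s\|_2\le C\|\bar f_t-\bar f_s\|_2\le C\sqrt{|t-s|/\beta}.$$

Put $[t]_j=2^j\lfloor t/2^j\rfloor$. For $t<T$ we have

$$B_t=B_0+\sum_{j\ge0,\ 2^j<T}\big(B_{[t]_j}-B_{[t]_{j+1}}\big).$$

The $j$-th difference has norm at most $C(2^j/\beta)^{1/2}$. It is constant on each of at most $2T/2^j$ time intervals of length at most $2^j$. On each such interval the sum of the $r_t$ has norm at most $\eta(2^j/\beta)^{1/2}$, by (6) and (19).

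By the Schwarz inequality, each $j$ contributes at most $C\eta T/\beta$, and the term $B_0$ contributes at most $C\eta\sqrt{T/\beta}$. Hence, for every $T\le A_0\beta/\mathcal R$,

$$\Big|\sum_{t<T}\langle{\rm tr}\,r_tB_t\rangle\Big|\le C\eta\ln\beta .\tag{24}$$

Now let ${\bf u}(t)$ be the vector of the expectations $\langle F(f_t)\rangle$, indexed by partitions, and let ${\bf 1}$ be the vector with all entries one. Choose $\ell$ to be a sufficiently small power of $\beta$. Summing (23), and using (24) and $f_0=P_0+O(\delta)$, we get throughout the time interval

$${\bf u}(t)={\bf 1}+\frac{\mathcal R}\beta\sum_{s<t}\mathcal L\,{\bf u}(s)+O(\beta^{-c}).$$

Gronwall's inequality gives ${\bf u}(T)=e^{A\mathcal L}{\bf 1}+O(\beta^{-c})$.

Dropping the joining term in $\mathcal L$ changes this by $O(N^{-2})$. By (2), the remaining linear system is solved by $\prod_\alpha w_{n_\alpha}(A)$. Finally, $f_TP_0^{-1}=U_{\mathcal C}+O(\delta)$. Taking the partition with one part proves (15). ∎

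## 6. On the meaning of the results: Tunneling

By Theorem 3, the functions $A\,W^{(n)}$ converge to the solutions $\psi_n$ of (3) as $\beta,N\to\infty$, at any relative rate. The Bessel and Airy forms of [1] therefore describe the large $n$ behavior of this limit in every dimension. The turning point is at

$$T_c=\frac{4\beta}{\mathcal R}.\tag{25}$$

For neighboring sources $\mathcal R=1/(d-1)$. So $T_c=8\beta$ in three dimensions and $T_c=12\beta$ in four. The role of the area is played by $A=2V(R)T$, where $V(R)=\mathcal R/2\beta$ is the lattice Coulomb energy of the two sources.

The oscillations are already present at finite $N$ and $\beta$. The function $w_n$ has $n-1$ simple zeros, all below $A=4$. Hence, for fixed $R$, $n$ and $A_0>4$, and for large enough $N$ and $\beta$, the loop $W^{(n)}$ changes sign at least $n-1$ times as $T$ grows to $T_c$. It then keeps the sign $(-1)^{n-1}$ for $4\le A\le A_0$.

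Convergence for each fixed $n$ says nothing about a gap at finite $\beta$, since a gap is a property of the limit $n\to\infty$. This is supplied by Theorems 1 and 2. For the Fourier coefficients of an $N=\infty$ density, define the barrier exponent

$$\gamma=-\limsup_{n\to\infty}\frac1n\ln|W^{(n)}|\ \ge0 .$$

If $\gamma>0$, the density is analytic and cannot vanish on an arc. At fixed coupling we thus have

$$\gamma=0\quad{\rm for}\ R^2T<\beta/3,\qquad\qquad \gamma\ge\Big\lfloor\frac{T}{\lceil2(d-1)C_0\beta\rceil}\Big\rfloor\quad{\rm for\ all}\ R,T .\tag{26}$$

For every $\beta>3$, square loops therefore pass from a gapped regime with no barrier to a gapless regime with a barrier as their size increases. For rectangles of fixed width both bounds are proportional to $\beta$, in agreement with (25).

The same theorems apply to a single plaquette. In every dimension its density is gapless for small $\beta$ and has a gap for $\beta>3$.

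## 7. Conclusions

The tunneling behavior of winding Wilson loops does not depend on the solvability of two dimensional QCD. It occurs in the three and four dimensional $U(N)$ lattice theories, with the same equation and the same turning point $A=4$ in the weak coupling limit. The two sides differ at $N=\infty$ by the presence or absence of a spectral gap.

Several questions remain open. At fixed $\beta$ and $R$ we locate the closing of the gap only up to constant factors, and we have not shown that it closes just once. Theorem 3 keeps the width fixed in lattice units, and we have not treated $SU(N)$.

The barrier found here comes from the self-energy of the sources, as anticipated in [7]. It does not imply an area law. The corresponding statement for the smeared continuum loops of [5, 6] is not proved here.
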